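\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bfseries\Large The Harish-Chandra integral and the asymptotic volume\\ of qubit--qudit states with positive partial transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the relative volume of the states with positive partial transpose decays for a $2\times n$ quantum system. For the Hilbert--Schmidt measure it is $\exp(-(c+o(1))n^2)$, where $c=0.43026\ldots$ is given explicitly in terms of the theta series $1+q+q^3+q^6+\cdots$. For real and quaternion states the constants are $c/2$ and $2c$. The Harish-Chandra integral and the matrix Laplace transform reduce the problem to the spectrum of $(-1)^nd^{2n}/dt^{2n}$ on an interval with clamped ends. We find the asymptotics of the $k$-th eigenvalue of this operator when $k$ and $n$ grow proportionally.
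\end{abstract}

\section{Introduction}

Write $\Delta(x)=\prod_{j<k}(x_k-x_j)$, and let $dU$ be the Haar probability measure on $\mathrm U(n)$. For Hermitian matrices $X,Y$ with spectra $x,y$, the formula of Harish-Chandra \cite{HC57} and Itzykson and Zuber \cite{IZ80} reads
\begin{equation}\label{HC}
\int_{\mathrm U(n)}e^{\Tr UXU^\dagger Y}\,dU=\prod_{j=0}^{n-1}j!\;\frac{\det[e^{x_jy_k}]_{j,k=1}^n}{\Delta(x)\Delta(y)}.
\end{equation}
Forrester, Ipsen, Liu and Zhang \cite{FILZ} used integrals of this type to find the eigenvalue densities of certain matrix sums and products. Their method is to compute a matrix Laplace transform twice, once by independence and once by the group integral and Andr\'eief's formula. Its unitary version goes back to Forrester and Rains \cite[Th.~6]{FR05}. Here we apply the method to a volume problem in quantum information.

A state of a $2\times n$ system is a positive semi-definite matrix $\rho$ of unit trace. In terms of $n\times n$ blocks, the state and its partial transpose are
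\begin{equation}\label{blocks}
\rho=\begin{bmatrix}A&B\\B^\dagger&C\end{bmatrix},\qquad
\rho^\Gamma=\begin{bmatrix}A&B^\dagger\\B&C\end{bmatrix}.
\end{equation}
The state is called PPT if $\rho^\Gamma\ge0$. Every separable state is PPT, and the converse holds for $n\le3$ \cite{Pe96,HHH96}. The entries may be real, complex or quaternion, and we label these cases by $\beta=1,2,4$. Let $P_n^{(\beta)}$ be the proportion of states that are PPT, with respect to Lebesgue (Hilbert--Schmidt) measure.

The problem of finding such proportions, and their dependence on the dimension, was raised by \.Zyczkowski, Horodecki, Sanpera and Lewenstein \cite{ZHSL98}. Lovas and Andai \cite{LA17} proved that $P_2^{(1)}=29/64$, and Huong and Khoi \cite{HK24} that $P_2^{(2)}=8/33$; see also \cite{ZJX25}. Slater \cite{Sl18,Sl19} has given extensive numerical estimates for $n\le5$.

Less is known in large dimension. For $d\times d$ systems, Aubrun and Szarek \cite{AS06} found the volume radius of the PPT states up to a constant factor. For $2\times n$ systems, Banica and Nechita \cite{BN13} found the limiting spectrum of $\rho^\Gamma$. It has a negative part, so being PPT is a rare event. An exact decay rate was recently obtained by Tran \cite{Tr26} for the much smaller set of \emph{absolutely} PPT states, measured on the simplex of spectra. That condition involves only the eigenvalues of $\rho$, whereas the PPT condition involves the eigenvectors too. To our knowledge, no value has been proposed for the decay rate of $P_n^{(\beta)}$. We determine it. Put
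\begin{equation}\label{Theta}
\psi(q)=\sum_{j=0}^\infty q^{j(j+1)/2},\qquad
\Theta(\nu)=\min_{0<q<1}\log\frac{\psi(q)^4}{q^{\nu}}\quad(\nu>0).
\end{equation}

\begin{theorem}\label{T1}
For $\beta=1,2,4$,
\begin{equation}\label{main}
\lim_{n\to\infty}\frac1{n^2}\log P_n^{(\beta)}=-\frac\beta2\,c,\qquad
c=1+\frac92\log3-10\log2+\int_0^1\Theta(\nu)\,d\nu .
\end{equation}
\end{theorem}

Numerically $c=0.43026\ldots$; see Remark \ref{Rnum}. The set of states has dimension asymptotic to $2\beta n^2$. Hence in all three cases the ratio of the volume radii of the PPT states and of all states tends to $e^{-c/4}=0.8980\ldots$. There is also a consequence for separable states.

\begin{corollary}\label{C1}
The proportion $S_n$ of complex $2\times n$ states that are separable satisfies
\[
e^{-(c+3\log3+o(1))n^2}\le S_n\le e^{-(c+o(1))n^2}.
\]
\end{corollary}

The integral \eqref{HC} relates $P_n^{(2)}$ to the eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of the clamped problem
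\begin{equation}\label{clamped}
(-1)^nv^{(2n)}=\lambda v\ \text{ on }[0,1],\qquad v^{(j)}(0)=v^{(j)}(1)=0\quad(0\le j<n).
\end{equation}
B\"ottcher and Widom \cite{BW07} proved that $\lambda_1\sim\sqrt{8\pi n}\,(4n/e)^{2n}$ as $n\to\infty$. For fixed $n$, Weyl's law gives $\lambda_k^{1/2n}\sim\pi k$. We need the regime between these two.

\begin{theorem}\label{T2}
If $n\to\infty$ and $k/n\to\nu\in(0,\infty)$, then
\[
\frac{\lambda_k^{1/2n}}{n}\longrightarrow\frac4e\,\min_{0<q<1}\frac{\psi(q)^2}{q^{\nu/2}}.
\]
\end{theorem}

In \S\ref{S2} we pass from $P_n^{(2)}$ to the problem \eqref{clamped}. Theorem \ref{T2} and the complex case of Theorem \ref{T1} are proved in \S\ref{S3}. Corollary \ref{C1} and the real and quaternion cases follow in \S\ref{S4}. We assume $n\ge2$ throughout.

\section{From the PPT condition to the clamped problem}\label{S2}

In this section $\beta=2$. We repeatedly use Andr\'eief's formula
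\[
\int\det[f_j(x_k)]\det[g_j(x_k)]\,dx_1\cdots dx_n=n!\,\det\Big[\int f_j(x)g_k(x)\,dx\Big].
\]
This, the matrix Jacobians below and Selberg's integral can all be found in \cite{Fo10}.

\subsection{Comparison with a randomly rotated matrix}

The following lemma is a form of \cite[Th.~6]{FR05}. We prove it by the method of \cite[\S3]{FILZ}.

\begin{lemma}\label{LF}
Let $s$ be a diagonal matrix with distinct positive entries. For Hermitian $\alpha$ with eigenvalues $a_1,\dots,a_n$, let $F(a,s)$ be the Haar probability that $UsU^\dagger<\alpha$. Then, for almost every $\alpha$,
\begin{equation}\label{F}
F(a,s)=\gamma_n\frac{\det[(a_j-s_k)_+^{n-1}]_{j,k=1}^n}{\Delta(a)\Delta(s)},\qquad
\gamma_n=\prod_{j=0}^{n-1}\binom{n-1}{j}^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma>0$ have distinct eigenvalues $\sigma_j$. The substitution $\alpha=UsU^\dagger+W$ factorises the Laplace transform of $F$. By \eqref{HC},
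\[
\int Fe^{-\Tr\Sigma\alpha}d\alpha=\int e^{-\Tr\Sigma UsU^\dagger}dU\int_{W>0}e^{-\Tr\Sigma W}dW
\ \propto\ \frac{\det[\sigma_j^{-n}e^{-\sigma_js_k}]}{\Delta(\sigma)\Delta(s)} .
\]
For the transform of the right side of \eqref{F}, diagonalise $\alpha$. The Jacobian is $\Delta(a)^2$, the integral converges absolutely, and the eigenvectors are integrated by \eqref{HC}. Andr\'eief's formula then gives a constant multiple of
\[
\frac{1}{\Delta(\sigma)\Delta(s)}\det\Big[\int_0^\infty(a-s_k)_+^{n-1}e^{-\sigma_ja}\,da\Big].
\]
The entries equal $(n-1)!\,\sigma_j^{-n}e^{-\sigma_js_k}$. By uniqueness of the Laplace transform, the two sides of \eqref{F} are proportional. When $\min a_j>\max s_k$ we have $F=1$, and the binomial theorem gives $\det[(a_j-s_k)^{n-1}]=\gamma_n^{-1}\Delta(a)\Delta(s)$. This fixes the constant.
\end{proof}

\subsection{The Green function}

\begin{proposition}\label{Pe}
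Let $e_n=\sum_{k_1<\cdots<k_n}(\lambda_{k_1}\cdots\lambda_{k_n})^{-1}$, with $\lambda_k$ as in \eqref{clamped}. Then
\begin{equation}\label{Pen}
P_n^{(2)}=e_n\prod_{j=0}^{n-1}\frac{(3n+j)!}{(n+j)!}.
\end{equation}
\end{proposition}

\begin{proof}
The PPT condition is scale invariant. We may therefore drop the trace condition and give $\rho>0$ the weight $e^{-\Tr\rho}$. In \eqref{blocks} put $A=C^{1/2}\alpha C^{1/2}$ and $B=C^{1/2}ZC^{1/2}$, with Jacobian $\det C^{3n}$. By Schur complements, $\rho>0$ becomes $\alpha>ZZ^\dagger$ and $\rho^\Gamma>0$ becomes $\alpha>Z^\dagger Z$. Integration over $C>0$ leaves a weight proportional to $\det(1+\alpha)^{-4n}$.

Write $Z=U\sqrt s\,V^\dagger$, so that $dZ\propto\Delta(s)^2\,ds\,dU\,dV$. The two conditions are now $UsU^\dagger<\alpha$ and $VsV^\dagger<\alpha$. Given $\alpha$ and $s$, they are \emph{independent}. Hence
\[
P_n^{(2)}=\frac{I_2}{I_1},\qquad
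I_l=\int_{\R_+^{2n}}F(a,s)^l\,\Delta(a)^2\Delta(s)^2\prod_{j=1}^n(1+a_j)^{-4n}\,da\,ds .
\]
Insert \eqref{F}, integrate over $s$ by Andr\'eief's formula, and put $a_j=t_j/(1-t_j)$. For $l=1$ this gives
\begin{align}
I_1&=\gamma_n\,n!\prod_{j=0}^{n-1}\frac{j!\,(n-1)!}{(n+j)!}\int_{[0,1]^n}\Delta(t)^2\prod_{j=1}^nt_j^n(1-t_j)^n\,dt\notag\\
&=\gamma_n\,n!^2\,(n-1)!^n\prod_{j=0}^{n-1}\frac{j!^2(n+j)!}{(3n+j)!},\label{I1}
\end{align}
by Selberg's integral. For $l=2$ it gives
\begin{equation}\label{I2}
I_2=\gamma_n^2\,n!\,(n-1)!^{2n}\int_{[0,1]^n}\det[G(t_j,t_k)]\,dt,
\end{equation}
where
\[
G(t,t')=\frac{[(1-t)(1-t')]^{2n-1}}{(n-1)!^2}\,K(a,a'),\qquad
K(a,a')=\int_0^{\min(a,a')}(a-s)^{n-1}(a'-s)^{n-1}ds.
\]

We claim that $G$ is the Green function of \eqref{clamped}. Fix $a'$. For $a\le a'$ the kernel $K$ is a polynomial $p(a)$ of degree $2n-1$, divisible by $a^n$. For $a\ge a'$ it is a polynomial of degree $n-1$, and by the beta integral it equals
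\[
p(a)+(-1)^n\frac{(n-1)!^2}{(2n-1)!}(a-a')^{2n-1}.
\]
Thus $G(t,t')-(-1)^n(t-t')_+^{2n-1}/(2n-1)!$ is a polynomial in $t$ of degree less than $2n$. Moreover $G$ vanishes to order $n$ at $t=0$ and at $t=1$. This proves the claim.

By Mercer's theorem, the integral in \eqref{I2} equals $n!\,e_n$. Dividing by \eqref{I1} and using $\gamma_n(n-1)!^n=\prod_{j<n}j!^2$ gives \eqref{Pen}.
\end{proof}

\begin{remark}
For $n=2$, \eqref{clamped} is the clamped beam, with $\sum\lambda_k^{-1}=1/420$ and $\sum\lambda_k^{-2}=71/17463600$. Then \eqref{Pen} returns the value $8/33$ of \cite{HK24}, which checks the constants.
\end{remark}

\section{The clamped problem at large order}\label{S3}

Let $\mathcal E_n$ be the space of entire functions $f$ of exponential type at most $n$ with $x^nf\in L^2(\R)$. By the Paley--Wiener theorem,
\[
f(z)=\int_0^1v(t)e^{inz(2t-1)}dt
\]
defines a bijection from the form domain $H_0^n(0,1)$ of \eqref{clamped} onto $\mathcal E_n$. With $\mu_k=\lambda_k^{1/2n}/(2n)$, the min--max principle becomes
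\begin{equation}\label{minmax}
\mu_k^{\,n}=\min_{\dim\mathcal V=k}\ \sup_{0\ne f\in\mathcal V}\frac{\|x^nf\|_2}{\|f\|_2}
=\max_{\operatorname{codim}\mathcal V<k}\ \inf_{0\ne f\in\mathcal V}\frac{\|x^nf\|_2}{\|f\|_2},
\end{equation}
where $\mathcal V$ runs over subspaces of $\mathcal E_n$. Theorem \ref{T2} states that $\mu_k$ tends to
\begin{equation}\label{mu}
\mu(\nu)=\frac2e\,e^{\Theta(\nu)/2}.
\end{equation}
We obtain both subspaces in \eqref{minmax} by interpolation at the quantiles of an equilibrium measure. This is the classical approach to widths of classes of analytic functions; see \cite{Wi72}.

\subsection{An elliptic potential}

\begin{lemma}\label{Lu}
Let $\nu>0$ and $\mu=\mu(\nu)$. There are numbers $0<a<\mu<b$ and an unbounded non-decreasing Lipschitz function $m$ on $[0,\infty)$, with $m(0)=0$ and $m(a)=m(b)=\nu/2$, such that
\begin{equation}\label{u}
u(z)=\int_0^\infty\log\Big|1-\frac{z^2}{t^2}\Big|\,dm(t)
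\end{equation}
has the following properties.
\begin{itemize}
\item[(i)] It is Lipschitz on $\C$, and $u(z)=|\im z|-\log|z|+O(1)$ as $z\to\infty$.
\item[(ii)] For real $x$ we have $u(x)\le0$, with equality if $|x|\le a$.
\item[(iii)] For real $x$ we have $u(x)+\log|x|\le\log\mu$, with equality if $|x|\ge b$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Parameters.} The function $\log\psi$ is strictly convex in $\log q$, and $q\psi'/\psi$ increases from $0$ to $\infty$. So the minimum in \eqref{Theta} is attained at the unique $q$ with $4q\psi'/\psi=\nu$. Let $\kappa$ be the elliptic modulus with nome $q$. Let $\bK,\bE$ and $\bK',\bE'$ be the complete elliptic integrals for $\kappa$ and $\kappa'=\sqrt{1-\kappa^2}$. We use the classical identities \cite{BB87}
\begin{gather*}
q=e^{-\pi\bK'/\bK},\qquad \bE\bK'+\bE'\bK-\bK\bK'=\frac\pi2,\qquad \frac{2\bK\sqrt\kappa}{\pi}=\theta_2\theta_3=2q^{1/4}\psi(q)^2,\\
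\frac{d\bK}{d\kappa}=\frac{\bE-\kappa'^2\bK}{\kappa\kappa'^2},\qquad \frac{d\log q}{d\kappa}=\frac{\pi^2}{2\kappa\kappa'^2\bK^2}.
\end{gather*}
Logarithmic differentiation of the third identity gives
\begin{equation}\label{nu}
\nu+\frac12=\frac{2\bK}{\pi^2}\,(2\bE-\kappa'^2\bK).
\end{equation}
(The same combination occurs in the Douglas--Kazakov solution of Yang--Mills theory on the sphere \cite{DK93}.) Put
\[
b=\frac{2\bK}\pi,\qquad a=\kappa b,\qquad \eta=b^2\Big(1-\frac\bE\bK\Big),\qquad R(z)=\sqrt{(z^2-a^2)(z^2-b^2)},
\]
where $R\sim z^2$ in the closed upper half-plane. We have
\begin{equation}\label{per}
\int_0^a\frac{dx}{|R|}=\frac\bK b,\quad \int_0^a\frac{x^2dx}{|R|}=b(\bK-\bE),\quad
\int_a^b\frac{dx}{|R|}=\frac{\bK'}b,\quad \int_a^b\frac{x^2dx}{|R|}=b\bE'.
\end{equation}
Hence $\omega(x)=(x^2-\eta)/|R(x)|$ satisfies $\int_0^a\omega=0$ and $\int_a^b\omega=1$. In particular $0<\eta<a^2$, and $\int_0^x\omega\le0$ for $0\le x\le a$.

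\emph{Construction.} In the closed upper half-plane define
\[
h(z)=-i\int_0^z\frac{w^2-\eta}{R(w)}\,dw,\qquad g(z)=\int_0^z\frac{h(w)}w\,dw .
\]
Both are real on the imaginary axis. On the positive real axis,
\begin{equation}\label{h}
h(x)=\begin{cases}i\int_0^x\omega,&0\le x\le a,\\[2pt] -\int_a^x\omega,&a\le x\le b,\\[2pt] -1-i\int_b^x\omega,&x\ge b.\end{cases}
\end{equation}
Since $h'=-i+O(z^{-2})$, the values on the two axes force
\begin{equation}\label{inf}
h(z)=-iz-1+O(1/z),\qquad g(z)=-iz-\log(-iz)+g_0+O(1/z),\quad g_0\in\R.
\end{equation}
Set $u=\re g$, extended by $u(\bar z)=u(z)$, and set $m(x)=-\pi^{-1}\im g(x)$. The function $u$ is even. As $g'=h/z$ is bounded, $u$ and $m$ are Lipschitz, and (i) follows from \eqref{inf}. By \eqref{h}, $m$ is non-decreasing and is constant on $[a,b]$.

The jump of $\partial_yu$ across the real axis is $2\pi m'(|x|)$. So the integral in \eqref{u} minus $u$ is harmonic on $\C$. This difference is even, is at most $O(1+|z|)$, and vanishes at $0$. It is therefore zero, which proves \eqref{u}.

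For $x>0$, the quantity $xu'(x)=\re h(x)$ is $0$ on $(0,a]$, lies in $[-1,0]$ on $[a,b]$, and is $-1$ beyond $b$. This proves (ii). It also proves (iii) with $\mu$ replaced by the number $\tilde\mu\in(a,b)$ defined by
\[
\log\tilde\mu=u(b)+\log b=\int_a^b\omega(x)\log x\,dx .
\]
It remains to show that $\tilde\mu=\mu$ and $m(a)=\nu/2$.

\emph{The two constants.} Let $L(x)=\log(x/\sqrt{ab})$. The involution $x\mapsto ab/x$ preserves the measure $dx/|R|$, changes the sign of $L$, and exchanges $(0,a)$ with $(b,\infty)$. Also
\[
\Big(\frac{|R|}x\Big)'=\pm\frac{x^2-a^2b^2/x^2}{|R|},
\]
with the minus sign on $(a,b)$ and the plus sign on $(b,\infty)$. Symmetrising and integrating by parts, we find
\[
\int_a^b\omega L\,dx=\frac12\int_a^b\frac{|R|}{x^2}\,dx=\frac12\int_a^b\frac{a^2+b^2-2x^2}{|R|}\,dx
=\frac\bK\pi\big[(1+\kappa^2)\bK'-2\bE'\big].
\]
By Legendre's relation and \eqref{nu}, this equals $-1-\frac12(\nu+\frac12)\log q$. Since $\sqrt{ab}=2q^{1/4}\psi^2$, we obtain $\tilde\mu=(2/e)\psi^2q^{-\nu/2}=\mu$.

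Next, integration by parts shows that $I:=\pi m(a)=\int_0^a\omega L$. By \eqref{inf}, as $X\to\infty$ we have $\pi m(X)=X-\pi/2+o(1)$ and $\int_b^X\omega=X+O(1/X)$. A further integration by parts gives
\[
I-\int_b^X\omega L\,dx=X-\frac\pi2-XL(X)+o(1).
\]
Applying the involution to $I$ gives
\[
I+\int_b^X\omega L\,dx=\int_b^XL\,\Big(\frac Rx\Big)'dx+o(1)=XL(X)-\int_b^X\frac R{x^2}\,dx+o(1).
\]
Now $R/x^2=(R/x)'+(2a^2b^2/x^2-a^2-b^2)/R$. By the involution and \eqref{per}, the last integral is $X-b(2\bE-\kappa'^2\bK)+o(1)$. Adding the two displays and using \eqref{nu},
\[
2I=b(2\bE-\kappa'^2\bK)-\frac\pi2=\pi\nu.\qedhere
\]
\end{proof}

\subsection{Discretisation}

Fix $\nu$. In the rest of this section, $C$ denotes constants that depend only on $\nu$. For $j\ge1$ let $t_j$ be the smallest solution of $nm(t_j)=j$, and put
\[
W(z)=\prod_{j\ge1}\Big(1-\frac{z^2}{t_j^2}\Big).
\]
As $m$ is Lipschitz, the zeros of $W$ are at least $1/(Cn)$ apart. Let $T$ be the set of zeros in $[-a,a]$, so that $|T|=2\lfloor n\nu/2\rfloor$. The set $T'$ of remaining zeros lies in $\{|x|\ge b\}$. Write $d(z)=\min(1,\operatorname{dist}(z,T\cup T'))$.

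\begin{lemma}\label{LW}
There is an integer $p=p(\nu)$ such that, with $\Lambda(z)=(n(2+|z|))^p$,
\[
\Lambda(z)^{-1}d(z)\,e^{nu(z)}\le|W(z)|\le\Lambda(z)\,d(z)\,e^{nu(z)}\qquad(z\in\C).
\]
\end{lemma}

\begin{proof}
First let $|\im z|\ge1/n$, so that $1/n\le d(z)\le1$. Put $\ell(t)=\log|t-z|+\log|t+z|-2\log t$. With $\{\cdot\}$ the fractional part, integration by parts gives
\[
\log|W(z)|-nu(z)=\int_0^\infty\{nm(t)\}\,\ell'(t)\,dt .
\]
The range $t<1/n$ contributes $O(1)$, because there $\{nm\}\le Cnt$ and $|\ell'|\le2n+2/t$. So does the range $t>2+2|z|$, where $|\ell'|\le3|z|^2/t^3$. In between, each of the three terms of $\ell$ has total variation $O(\log(n(2+|z|)))$. This settles the first case.

If $|\im z|<1/n$, compare $z$ with $z'=\re z+i/n$. We have $n|u(z)-u(z')|\le C$. For a zero $t$ nearest to $z$, the ratio $|z-t|/|z'-t|$ lies between $d(z)/2$ and $nd(z)$. By the spacing of the zeros, the product of these ratios over all other zeros lies between $1/C$ and $1$. The claim follows on increasing $p$.
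\end{proof}

In particular, for every zero $t$ and every real $x$,
\begin{equation}\label{Wb}
|W'(t)|\ge\frac{e^{nu(t)}}{\Lambda(t)},\qquad
\Big|\frac{W(x)}{x-t}\Big|\le\frac{\Lambda(x)e^{nu(x)}}{\max(1,|x-t|)}.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

We use the elementary bound
\begin{equation}\label{PW}
|\phi(z)|\le\sqrt n\,e^{n|\im z|}\|\phi\|_2,
\end{equation}
valid for $\phi\in L^2(\R)$ of exponential type at most $n$.

\emph{Upper bound.} Consider the entire functions
\[
f(z)=W(z)\sum_{t\in T}\frac{c_t}{W'(t)(z-t)}
\]
for which the sum is $O(z^{-p-1})$ at infinity. Since $f(t)=c_t$, they form a space of dimension at least $|T|-p$. They have type at most $n$, by Lemmas \ref{Lu}(i) and \ref{LW}. Partial fractions give
\[
(z-i)^pf(z)=\sum_{t\in T}\frac{(t-i)^pf(t)}{W'(t)}\,\frac{W(z)}{z-t}.
\]
Here $u(t)=0$, while $|x|^ne^{nu(x)}\le\mu^n$ for all real $x$. So \eqref{Wb} and \eqref{PW} yield
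\[
|x^nf(x)|\le\frac{n^C\mu^n}{1+|x|}\max_{t\in T}|f(t)|,\qquad\text{and hence}\qquad \|x^nf\|_2\le n^C\mu^n\|f\|_2 .
\]
In particular $f\in\mathcal E_n$. By \eqref{minmax}, for large $n$,
\begin{equation}\label{up}
\mu_{|T|-p}\le n^{C/n}\mu(\nu).
\end{equation}

\emph{Lower bound.} Let $f\in\mathcal E_n$ vanish on $T$, and to order $p+2$ at $z=i$. These are $|T|+p+2$ linear conditions. By \eqref{PW},
\[
|f(z)|\le\sqrt n\,|z|^{-n}e^{n|\im z|}\|x^nf\|_2 .
\]
With Lemmas \ref{Lu}(i) and \ref{LW}, this shows that for fixed $n$ we have $f/W=O(|z|^p)$ on the circles $|z|=(t_j+t_{j+1})/2$. The residue theorem therefore gives
\[
\frac{f(z)}{(z-i)^{p+2}}=\sum_{t\in T'}\frac{f(t)}{(t-i)^{p+2}W'(t)}\,\frac{W(z)}{z-t}.
\]
For $t\in T'$ we have $e^{nu(t)}=\mu^n|t|^{-n}$, and so $|f(t)/W'(t)|\le\sqrt n\,\Lambda(t)\mu^{-n}\|x^nf\|_2$. By the spacing of the zeros, $\sum_t\Lambda(t)|t-i|^{-p-2}\le n^C$. Since $u\le0$ on $\R$, \eqref{Wb} gives
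\[
|f(x)|\le n^C\mu^{-n}\|x^nf\|_2\qquad(|x|\le b).
\]
For $|x|\ge b>\mu$ we have trivially $|f(x)|\le\mu^{-n}|x^nf(x)|$. Thus $\|f\|_2\le n^C\mu^{-n}\|x^nf\|_2$, and by \eqref{minmax},
\begin{equation}\label{low}
\mu_{|T|+p+3}\ge n^{-C/n}\mu(\nu).
\end{equation}

Now let $k/n\to\nu$. Apply \eqref{low} at some $\nu'<\nu$ and \eqref{up} at some $\nu''>\nu$. As $\mu_k$ is non-decreasing in $k$, all its limit points lie in $[\mu(\nu'),\mu(\nu'')]$. The function $\Theta$ is concave, hence continuous, and so $\mu_k\to\mu(\nu)$. \qed

\subsection{Complex case: proof of Theorem \ref{T1} for $\beta=2$}

Two crude bounds are needed. Taylor's formula gives $\|v\|_2\le\|v^{(n)}\|_2/(n-1)!$ on $H_0^n$, so $\lambda_1\ge(n-1)!^2$. Comparison with periodic boundary conditions gives $\lambda_k\ge(\pi(k-1))^{2n}$.

By Theorem \ref{T2}, $\lambda_n\le(Cn)^{2n}$. Hence $\lambda_n/\lambda_k\le\min(1,(Cn/k)^2)$ for $k>n$, and $\sum_{k>n}\lambda_n/\lambda_k=O(n)$. It follows that
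\[
\prod_{k=1}^n\lambda_k^{-1}\le e_n\le\lambda_n^{-n}\prod_{k=1}^\infty\Big(1+\frac{\lambda_n}{\lambda_k}\Big)\le e^{O(n)}\prod_{k=1}^n\lambda_k^{-1}.
\]
The numbers $\log\mu_1,\dots,\log\mu_n$ are bounded uniformly in $n$. So Theorem \ref{T2}, \eqref{mu} and dominated convergence give
\[
\frac{\log e_n}{n^2}=-2\log(2n)-2\int_0^1\log\mu(\nu)\,d\nu+o(1)=-2\log n-4\log2+2-\int_0^1\Theta+o(1).
\]
By Stirling's formula,
\[
\frac1{n^2}\sum_{j=0}^{n-1}\log\frac{(3n+j)!}{(n+j)!}=2\log n+14\log2-\frac92\log3-3+o(1).
\]
Substitution in \eqref{Pen} gives \eqref{main} for $\beta=2$. \qed

\begin{remark}\label{Rnum}
Let $q_*\approx0.263589$ be the solution of $4q\psi'(q)=\psi(q)$. Since $\Theta'(\nu)=-\log q$ at the minimiser, two integrations by parts give
\[
\int_0^1\Theta=4\log\psi(q_*)-\frac12\log q_*-8\int_0^{q_*}q\,\Big(\frac{\psi'(q)}{\psi(q)}\Big)^2dq\approx1.41798 .
\]
This yields the value of $c$ quoted in the introduction.
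\end{remark}

\section{The real and quaternion cases}\label{S4}

The orthogonal and symplectic Harish-Chandra integrals apply to anti-symmetric and anti-self dual matrices, so they give no analogue of Lemma \ref{LF}. We show instead that the limit of $(\beta n^2)^{-1}\log P_n^{(\beta)}$ does not depend on $\beta$.

\subsection{A ratio of two volumes and proof of Corollary \ref{C1}}

Let $\mathcal H$ be the space of $2n\times2n$ Hermitian matrices over the field in question. Write $\tr$ for the mean of the eigenvalues, $\det$ for their product, and $\|\cdot\|$ for the operator norm. We give $\mathcal H$ the Euclidean norm $|X|_2=(\tr X^2)^{1/2}$. In terms of $n\times n$ blocks, put
\[
\mathcal Y=\{Y\in\mathcal H:Y_{11}+Y_{22}=0\},\qquad D=\dim\mathcal Y\sim\tfrac32\beta n^2 .
\]
The orthogonal projection onto $\mathcal Y$ is $\Pi X=X-\mathbb I_2\otimes\frac12(X_{11}+X_{22})$.

Every $\rho>0$ can be written uniquely as
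\begin{equation}\label{slice}
\rho=(\mathbb I_2\otimes M^{1/2})(1+Y)(\mathbb I_2\otimes M^{1/2}),\qquad M=\tfrac12(A+C),\quad Y\in\mathcal Y .
\end{equation}
Diagonalising $M$ shows that the Jacobian is $\det M^{D/n}$. Also $\tr\rho=\tr M$, so $Y$ is uniformly distributed on $\mathcal S=\{Y\in\mathcal Y:Y\ge-1\}$. Conjugation by $\big[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big]\otimes\mathbb I_n$ takes $\rho^\Gamma$ to $2\,\mathbb I_2\otimes M-\rho$; this is the reduction criterion of \cite{CAG99}. Hence $\rho$ is PPT exactly when $Y\le1$, and
\begin{equation}\label{ratio}
P_n^{(\beta)}=\frac{\vol\mathcal B}{\vol\mathcal S},\qquad \mathcal B=\{Y\in\mathcal Y:\|Y\|\le1\}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{C1}]
For $\beta=2$ we have $D=3n^2$ and $Y=\sum_{j=1}^3\sigma_j\otimes A_j$, where the $\sigma_j$ are the Pauli matrices and the $A_j$ are Hermitian. Let $Y\in\mathcal B$. For a unit vector $x\in\R^3$, the matrix $x\cdot A$ is a compression of $Y$, so $1+x\cdot A\ge0$. The average of $(1+x\cdot\sigma)\otimes(1+x\cdot A)$ over the sphere is $1+Y/3$, which is therefore separable. The congruence in \eqref{slice} preserves separability. Thus $3^{-3n^2}P_n^{(2)}\le S_n\le P_n^{(2)}$.
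\end{proof}

\subsection{Convex potentials}

Put
\[
Z(f)=\int_{\mathcal Y}e^{-\beta n^2\tr f(Y)}\,dY,\qquad Z_0=Z(x^2/2).
\]
We call a family of positive numbers $Q_n^{(\beta)}$ \emph{universal} if $(\beta n^2)^{-1}\log Q_n^{(\beta)}$ converges to the same finite limit for $\beta=1,2,4$. The next proof uses Langevin dynamics, as Guionnet and Shlyakhtenko \cite{GS09} did for convex matrix models.

\begin{lemma}\label{Lconv}
If $f$ is strongly convex and $f'$ is Lipschitz, then $Z(f)/Z_0$ is universal.
\end{lemma}

\begin{proof}
Let $\phi=f-x^2/2$ and $f_s=x^2/2+s\phi$ for $0\le s\le1$. Let $\pi_s$ be the probability measure on $\mathcal Y$ proportional to $e^{-\beta n^2\tr f_s}$. Then
\[
\frac1{\beta n^2}\log\frac{Z(f)}{Z_0}=-\int_0^1\E_{\pi_s}\tr\phi(Y)\,ds .
\]
It suffices to show that the integrand is uniformly bounded and has a limit independent of $\beta$.

The function $\tr f_s$ has gradient $\Pi f_s'(Y)$, which vanishes at $Y=0$. Traces of convex functions are convex, and Lipschitz functions of Hermitian matrices are Lipschitz for $|\cdot|_2$. So $\tr f_s$ is $\delta$-strongly convex with $L$-Lipschitz gradient, where $\delta$ and $L$ depend only on $f$. Integration by parts gives
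\begin{equation}\label{ibp}
\E_{\pi_s}\tr\big(Yf_s'(Y)\big)=\frac{D}{\beta n^2}.
\end{equation}
Therefore $\E_{\pi_s}|Y|_2^2$ is uniformly bounded, and so is the integrand.

Let $X_0,X_1,\dots$ be independent matrices in $\mathcal H$ with density proportional to $e^{-\beta n^2|X|_2^2/2}$. For small $h>0$ define
\[
Y_0=0,\qquad Y_{j+1}=Y_j-h\,\Pi f_s'(Y_j)+\sqrt{2h}\,\Pi X_j .
\]
This is the Euler scheme, with step $h/(\beta n^2)$, for the Langevin diffusion of $\pi_s$. For such a scheme and $h\le2/(\delta+L)$, \cite[Th.~1]{DK19} bounds the quadratic Wasserstein distance:
\begin{equation}\label{W2}
W_2(\operatorname{law}Y_J,\pi_s)\le(1-\delta h)^J\big(\E_{\pi_s}|Y|_2^2\big)^{1/2}+\frac{2L}\delta\Big(\frac{hD}{\beta n^2}\Big)^{1/2}.
\end{equation}
Moreover $|\tr\phi(Y)-\tr\phi(Y')|\le C(1+|Y|_2+|Y'|_2)|Y-Y'|_2$. Choosing first $h$ and then $J$, we can thus make $\E\tr\phi(Y_J)$ as close as we like to $\E_{\pi_s}\tr\phi(Y)$, uniformly in $n$ and $\beta$.

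Fix $h$ and $J$. With probability tending to one, $\|X_j\|\le4$ for all $j<J$. On this event the $Y_j$ have bounded operator norm, so $f_s'$ and $\phi$ may be approximated uniformly by polynomials. The complementary event is negligible, because all moments of $\|X_j\|$ are bounded. We are reduced to the expected normalised trace of a fixed polynomial in the $X_j$ and the four matrix units $E_{kl}\otimes\mathbb I_n$.

For each $\beta$, the $X_j$ converge to semicircular variables of variance $2$. They are asymptotically free from each other and from the matrix units, by the theorem on asymptotic freeness of independent orthogonally, unitarily or symplectically invariant matrices from deterministic ones \cite{CS06}. So this trace has a limit that is independent of $\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} for $\beta=1,4$}

By \eqref{ratio} and the complex case, it suffices to prove that $\vol\mathcal B/Z_0$ and $\vol\mathcal S/Z_0$ are universal.

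For the first, let $0<\epsilon<1$ and $f(x)=\epsilon x^2+\epsilon^{-3}(|x|-1)_+^2$. Clearly
\[
Z(f)\ge e^{-\epsilon\beta n^2}\vol\mathcal B .
\]
For the reverse bound, note that $xf'(x)\ge2\epsilon^{-3}(|x|-1)_+^2$. So \eqref{ibp} gives $\E_{\pi_1}\tr(|Y|-1)_+^2\le\epsilon^3$ for large $n$. Let $B_\infty$ and $B_2$ be the unit balls of $\|\cdot\|$ and $|\cdot|_2$ in $\mathcal H$, and put $r=(2\epsilon^3)^{1/2}$. By Markov's inequality, $Y\in B_\infty+rB_2$ with probability at least $1/2$. Since $f\ge0$,
\[
Z(f)\le2\vol\big(\mathcal Y\cap(B_\infty+rB_2)\big).
\]
The dual Sudakov inequality \cite[Ch.~6]{AS17} states that $rB_2$ is covered by at most $\exp\big(C(r\,\E\|\Xi\|/\epsilon)^2\big)$ translates of $\epsilon B_\infty$. Here $\Xi$ is a standard Gaussian vector of $\mathcal H$ and $C$ is an absolute constant. As $\E\|\Xi\|=O(n)$, the set $B_\infty+rB_2$ is covered by $e^{C\epsilon n^2}$ translates of $(1+\epsilon)B_\infty$. By Brunn's theorem, the central section of a symmetric convex body is the largest of its parallel sections. Hence
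\[
Z(f)\le2e^{C\epsilon n^2}(1+\epsilon)^D\vol\mathcal B .
\]
Applying Lemma \ref{Lconv} and letting $\epsilon\to0$ shows that $\vol\mathcal B/Z_0$ is universal.

For the second, consider $N\times N$ Hermitian matrices and put $w=\beta n^2/N$. The matrix gamma integral gives
\[
\mathcal R_N(y):=\frac{\int_{X>0}\det X^{y}\,e^{-\beta n^2\tr X}\,dX}{\int e^{-\beta n^2\tr X^2/2}\,dX}
=\Big(\frac w{2\pi}\Big)^{N/2}\prod_{j=0}^{N-1}\frac{\Gamma(y+1+\beta j/2)}{w^{y+1+\beta j/2}} .
\]
By \eqref{slice}, $\vol\mathcal S/Z_0=\mathcal R_{2n}(0)/\mathcal R_n(D/n)$. For $1\le z\le Cn$, Stirling's formula gives $\log(\Gamma(z)/w^z)=z\log(z/(ew))+O(\log n)$. In both products, $w$ is proportional to $\beta$, and so is each argument $z$ up to $O(1)$. Hence this ratio is universal as well. \qed

\begin{remark}
If $-\log P_n^{(\beta)}$ were exactly quadratic in $n$, its second differences would equal $\beta c$. The numerical and conjectured values reported in \cite{Sl19} give second differences $0.449$, $0.435$, $0.434$ at $n=2,3,4$ for $\beta=1$, against $c\approx0.430$. For $\beta=2$ they give $0.778$, $0.844$ at $n=2,3$, against $2c\approx0.861$. Our results do not determine the lower order terms in $\log P_n^{(\beta)}$, nor the exact rate for $S_n$.
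\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AS06} G.~Aubrun and S.~J.~Szarek, Tensor products of convex sets and the volume of separable states on $N$ qudits, Phys. Rev. A 73 (2006), 022109.

\bibitem{AS17} G.~Aubrun and S.~J.~Szarek, \emph{Alice and Bob meet Banach}, Amer. Math. Soc., 2017.

\bibitem{BN13} T.~Banica and I.~Nechita, Asymptotic eigenvalue distributions of block-transposed Wishart matrices, J. Theoret. Probab. 26 (2013), 855--869.

\bibitem{BB87} J.~M.~Borwein and P.~B.~Borwein, \emph{Pi and the AGM}, Wiley, 1987.

\bibitem{BW07} A.~B\"ottcher and H.~Widom, From Toeplitz eigenvalues through Green's kernels to higher-order Wirtinger--Sobolev inequalities, Oper. Theory Adv. Appl. 171 (2007), 73--87.

\bibitem{CAG99} N.~J.~Cerf, C.~Adami and R.~M.~Gingrich, Reduction criterion for separability, Phys. Rev. A 60 (1999), 898--909.

\bibitem{CS06} B.~Collins and P.~\'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, Comm. Math. Phys. 264 (2006), 773--795.

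\bibitem{DK19} A.~S.~Dalalyan and A.~Karagulyan, User-friendly guarantees for the Langevin Monte Carlo with inaccurate gradient, Stochastic Process. Appl. 129 (2019), 5278--5311.

\bibitem{DK93} M.~R.~Douglas and V.~A.~Kazakov, Large $N$ phase transition in continuum QCD$_2$, Phys. Lett. B 319 (1993), 219--230.

\bibitem{Fo10} P.~J.~Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.

\bibitem{FILZ} P.~J.~Forrester, J.~R.~Ipsen, D.-Z.~Liu and L.~Zhang, Orthogonal and symplectic Harish-Chandra integrals and matrix product ensembles, arXiv preprint, November 2017.

\bibitem{FR05} P.~J.~Forrester and E.~M.~Rains, Interpretations of some parameter dependent generalizations of classical matrix ensembles, Probab. Theory Related Fields 131 (2005), 1--61.

\bibitem{GS09} A.~Guionnet and D.~Shlyakhtenko, Free diffusions and matrix models with strictly convex interaction, Geom. Funct. Anal. 18 (2009), 1875--1916.

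\bibitem{HC57} Harish-Chandra, Differential operators on a semisimple Lie algebra, Amer. J. Math. 79 (1957), 87--120.

\bibitem{HHH96} M.~Horodecki, P.~Horodecki and R.~Horodecki, Separability of mixed states: necessary and sufficient conditions, Phys. Lett. A 223 (1996), 1--8.

\bibitem{HK24} H.~T.~Huong and V.~T.~Khoi, Separability probability of two-qubit states, J. Phys. A 57 (2024), 445304.

\bibitem{IZ80} C.~Itzykson and J.-B.~Zuber, The planar approximation II, J. Math. Phys. 21 (1980), 411--421.

\bibitem{LA17} A.~Lovas and A.~Andai, Invariance of separability probability over reduced states in $4\times4$ bipartite systems, J. Phys. A 50 (2017), 295303.

\bibitem{Pe96} A.~Peres, Separability criterion for density matrices, Phys. Rev. Lett. 77 (1996), 1413--1415.

\bibitem{Sl18} P.~B.~Slater, Extensions of generalized two-qubit separability probability analyses to higher dimensions, additional measures and new methodologies, arXiv:1809.09040.

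\bibitem{Sl19} P.~B.~Slater, Numerical and exact analyses of Bures and Hilbert--Schmidt separability and PPT-probabilities, arXiv:1901.09889.

\bibitem{Tr26} A.~T.~Tran, Spectral optimization for absolutely PPT states: purity, entropy, and volume decay, arXiv:2609.18568.

\bibitem{Wi72} H.~Widom, Rational approximation and $n$-dimensional diameter, J. Approx. Theory 5 (1972), 343--361.

\bibitem{ZJX25} L.~Zhang, X.~Jiang and B.~Xie, One application of Duistermaat--Heckman measure in quantum information theory, arXiv:2507.02369.

\bibitem{ZHSL98} K.~\.Zyczkowski, P.~Horodecki, A.~Sanpera and M.~Lewenstein, Volume of the set of separable states, Phys. Rev. A 58 (1998), 883--892.

\end{thebibliography}

\end{document}
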